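\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,bbm,hyperref}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbbm{1}}
\newcommand{\T}{\mathbbm{t}}
\newcommand{\s}{\mathbbm{s}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ps}{P_{\rm surv}}

\title{A short proof of the immunisation thresholds\\
for the contact process on power-law trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernley and Jacob found the order of the degree at which a power-law
Galton--Watson tree must be truncated to suppress a contact process with small
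infection rate. We give a short, self-contained proof of their theorem. All the
upper bounds, in every regime and on both sides of the threshold, come from one
recursion for the mean length of a busy period. The same proof shows that the
infection dies out almost surely below the threshold for every power-law
exponent $\tau>2$, which they established for $\tau\le 2.5$ and expected in
general.
\end{abstract}

\section{Introduction}

An epidemic on a heterogeneous network is kept alive by its best connected
individuals, so it makes sense to immunise those first. Fernley and Jacob
\cite{FJ} determined how far such a campaign has to go when the epidemic is a
contact process and the network is a power-law tree. We recall their model,
state the result, and then explain what changes in the proof.

In the contact process $(\xi_t)_{t\ge0}$ on a graph, infected vertices recover
at rate $1$ and infect each neighbour at rate $\lambda$. We use the graphical
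construction, with independent Poisson processes of \emph{recovery marks} (rate
$1$ at each vertex) and \emph{arrows} (rate $\lambda$ on each directed edge).
Our graph is a Galton--Watson tree with root $o$, whose offspring variable $X$
satisfies
\begin{equation}\label{eq:tail}
\mu:=\E X\in(1,\infty],\qquad \P(X\ge k)\sim c_X k^{2-\tau}
\end{equation}
for some $c_X>0$ and $\tau>2$. Truncation at level $\T=\T(\lambda)$ replaces $X$
by $X\1_{X\le\T}$. We write $\Ps^\T(\lambda)$ for the annealed probability that
the process started from $\{o\}$ on the truncated tree survives forever. This
probability is nondecreasing in $\T$, and we allow $\T=\infty$.

Throughout, $\ell:=\log(1/\lambda)$. The relevant scale for $\T$ is
\[
\s:=\begin{cases}
\lambda^{-\frac1{3-\tau}}, & \tau\le 2.5,\\
\lambda^{-2}\ell, & 2.5<\tau\le3,\\
\lambda^{-2}\ell^2, & \tau>3.
\end{cases}
\]

\begin{theorem*}
For every $\tau>2$ there are constants $\rho_1,\rho_2>0$ such that, for small
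$\lambda$,
\[
\Ps^\T(\lambda)=\begin{cases}
0, & \T\le\rho_1\s,\\
\Theta(\s^{2-\tau}), & \T\ge\rho_2\s.
\end{cases}
\]
When $\tau<2.5$, this holds for any $\rho_1<\rho_c<\rho_2$, where
\begin{equation}\label{eq:rhoc}
\rho_c:=\left(\frac{3-\tau}{(\tau-2)c_X}\right)^{\frac1{3-\tau}}.
\end{equation}
\end{theorem*}

\begin{remark}
This contains all four parts of the main theorem of \cite{FJ}. For $\tau<2.5$,
$\tau=2.5$, $\tau\in(2.5,3]$ and $\tau>3$, the quantity $\s^{2-\tau}$ equals
respectively
\[
\lambda^{\frac{\tau-2}{3-\tau}},\qquad \lambda,\qquad
\frac{\lambda^{2\tau-4}}{\log^{\tau-2}(1/\lambda)},\qquad
\frac{\lambda^{2\tau-4}}{\log^{2\tau-4}(1/\lambda)}.
\]
In the last two regimes the bounds of \cite{FJ} for $\T\le\rho_1\s$ are
$O(e^{-\lambda^{-2+\delta}})$ and $O(\lambda^C)$, and we replace both by $0$.
The existence of a single critical constant for $\tau\ge2.5$, also anticipated
there, is not proved here.
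\end{remark}

\subsubsection*{Earlier work and the present proof}

The upper bounds in \cite{FJ} use four separate arguments. Small thresholds are
treated by a linear supermartingale when $\tau\le2.5$, by a hybrid of the
contact process and a branching random walk when $\tau\in(2.5,3]$, and by a
study of clusters of large vertices when $\tau>3$. For large thresholds the
bound is imported from Mountford, Valesin and Yao \cite{MVY}. We replace all
four by Theorem~\ref{thm:criterion}, a moment condition on the offspring law.

That theorem combines two known devices. One is to forbid a vertex to recover
while its descendants are active, which gives the product recursion of Bhamidi,
Nam, Nguyen and Sly \cite{BNNS}. The other is to let repeated infections of a
branch evolve independently, as in \cite{HDper,NNS,FJ}. Nam, Nguyen and Sly
\cite{NNS} already use a recursion of each kind, joined through tail estimates,
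and returns through a branch are viewed as Poisson intervals in \cite{F}. What
we add is to choose between the two devices vertex by vertex inside one process,
and to wait for an independent copy only until its last return. The mean busy
period of this process is an exact product. We average it over the tree with a
fractional moment, a standard tool for disordered systems (see e.g.\ \cite{AM}).

The lower bounds follow the survival strategies of \cite{FJ}. For $\tau\le2.5$
the argument is theirs. For $\tau>2.5$ we treat their two regimes together,
passing the infection from star to star as in \cite{P,MVY}, and we prove the one
star estimate that we need.

\subsubsection*{Organisation of the paper}

Section~\ref{sec:overview} gives the heuristics and introduces the busy process.
Section~\ref{sec:upper} derives from it the upper bounds, for an arbitrary
offspring law. Sections~\ref{sec:small} and~\ref{sec:large} prove the main
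theorem for $\tau\le2.5$ and $\tau>2.5$, in each case first for large and then
for small thresholds. The star estimate is in Appendix~\ref{app:star}.

\section{Overview}\label{sec:overview}

\subsection{Two ways to wait for a child}

Suppose that a child $w$ of $u$, once infected, stays active for a mean time
$z$. If $u$ may not recover while $w$ is active, its mean lifetime is multiplied
by $1+\lambda z$. For a star with $d$ leaves this gives about $e^{\lambda d}$,
whereas the true survival time is $e^{\Theta(\lambda^2d)}$. The loss comes from
waiting for infections which never come back to $u$.

We could instead start an independent copy of the branch at each infection of
$w$, and make $u$ wait only for the last return from each copy. The factor is
then at most $e^{\lambda(z-1+\lambda)}$. This is $e^{\lambda^2}$ for a leaf, as
it should be, but it is wasteful when $\lambda z$ is large. We therefore take
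the better of the two factors at each vertex:
\begin{equation}\label{eq:psi}
\psi(z):=\min\bigl\{1+\lambda z,\ e^{\lambda(z-1+\lambda)}\bigr\},\qquad z\ge1.
\end{equation}

\subsection{Classical tools}

We use two renewal theorems \cite[Chapter 3]{Ross} and one branching process
formula.
\begin{itemize}
\item[(R1)] A renewal process with mean gap $\beta\in(0,\infty]$ has on average
$t/\beta+o(t)$ points in $[0,t]$.
\item[(R2)] If independent $\operatorname{Exp}(\lambda)$ idle periods alternate
with i.i.d.\ busy periods of mean $\beta<\infty$, the probability of being idle
at time $t$ tends to $1/(1+\lambda\beta)$.
\item[(GW)] If a Galton--Watson process has offspring variable $Y$ with mean
$m>1$ and finite variance, its generation sizes $W_n$ satisfy
\[
\E[W_n^2]\le \frac{\E[Y(Y-1)]}{m(m-1)}\,m^{2n}
\]
by \cite[I.A.2]{AN}. By Cauchy--Schwarz, it therefore survives with probability
at least $m(m-1)/\E[Y(Y-1)]$.
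\end{itemize}
Write $R$ for the set of vertices ever infected. The process dies out on any
finite graph, so survival almost surely implies $|R|=\infty$. The converse holds
when the degrees are bounded, since then only finitely many vertices are
infected in a bounded time.

\subsection{The busy process}

Fix a finite tree $T$ with root $o$, and let $T_w$ consist of $w$ and its
descendants. An \emph{excursion} in $T_w$ is the contact process on $T_w$
started from $\{w\}$, together with an independent rate $\lambda$ process of
arrows from $w$ towards its parent. Such an arrow is a \emph{return} if $w$ is
infected when it occurs. Let $\sigma_w$ be the time of the final recovery of
$w$, and $J_w$ the time of the last return ($J_w=0$ if there is none).

Looking backwards from $\sigma_w$, we see that $\sigma_w-J_w$ stochastically
dominates the minimum of $\sigma_w$ and an independent
$\operatorname{Exp}(\lambda)$ variable. Also $\sigma_w$ is at least the first
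recovery time of $w$, which is $\operatorname{Exp}(1)$. Hence
\begin{equation}\label{eq:return}
\E J_w\le\E\sigma_w-\frac1{1+\lambda}\le\E\sigma_w-1+\lambda.
\end{equation}

\begin{definition}[busy process on $H$]
Let $H$ be a subtree of $T$ containing $o$. Take the recovery marks on $H$ and
the arrows leaving vertices of $H$. To each arrow from some $u\in H$ to a child
$w\notin H$, attach an independent copy of the excursion in $T_w$, started at
the time $s$ of the arrow.

Each vertex of $H$ is \emph{busy} or \emph{idle}, and initially only $o$ is
busy.
\begin{itemize}
\item An idle vertex becomes busy when it receives an arrow from its parent
while the parent is busy.
\item If $u$ is busy when it sends an arrow to a child $w\notin H$ at time $s$,
then $u$ \emph{waits for} the attached copy until its last return, at time
$s+J_w$.
\item A busy vertex becomes idle at the first of its recovery marks at which it
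has no busy child and is waiting for no copy.
\end{itemize}
\end{definition}

The parent of a busy vertex is always busy. In particular, the process ends with
the first and only busy period of $o$.

\begin{lemma}\label{lem:busy}
\leavevmode
\begin{enumerate}
\item The contact process on $T$ started from $\{o\}$ can be coupled with the
busy process so that every infected vertex of $H$ is busy.
\item The mean length $\beta_u$ of a busy period of $u\in H$ is finite and
satisfies
\begin{equation}\label{eq:busy}
\beta_u=\prod_{w\in H}(1+\lambda\beta_w)\prod_{w\notin H}e^{\lambda\E J_w},
\end{equation}
where both products run over children $w$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Vertices of $H$ use their own marks and arrows. When a healthy vertex
outside $H$ becomes infected, we assign it to a copy. This is the copy attached
to the infecting arrow if that arrow comes from $H$, and otherwise the copy of
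the infecting vertex. Until it recovers, the vertex uses the recovery marks and
outgoing arrows of that copy. The assignment depends only on the past, so this
defines a contact process on $T$. Moreover, a vertex assigned to a copy is also
infected in that copy.

We check, jump by jump, that infected vertices of $H$ are busy. Suppose that
$u\in H$ becomes infected. If the arrow comes from its parent, the parent is
busy and makes $u$ busy. If it comes from a child in $H$, that child is busy and
hence so is $u$. If it comes from a child outside $H$, it is a return of a copy
that $u$ started while infected, so $u$ has been waiting for that copy and is
still busy. Finally, $u$ becomes idle only at a recovery mark, which also cures
it.

(ii) Reveal each copy in full at its starting time. When $u$ becomes busy, its
descendants in $H$ are idle and nothing in $T_u$ is being waited for. The busy
period is thus a function of later marks, arrows and copies in $T_u$, and
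successive busy periods of $u$ are i.i.d.

We work up from the leaves of $H$. Keep $u$ busy forever from time $0$, so that
its branches evolve independently of each other and of its recovery marks. Call
a child $w$ \emph{free} if $w\in H$ is idle, or if $w\notin H$ and $u$ is
waiting for no copy in $T_w$.
\begin{itemize}
\item For $w\in H$, the probability of being free at time $t$ tends to
$1/(1+\lambda\beta_w)$ by (R2).
\item For $w\notin H$, the number of copies awaited at time $t$ is Poisson with
mean $\lambda\int_0^t\P(J_w>s)\,{\rm d}s$, as in an $M/G/\infty$ queue. So the
probability of being free tends to $e^{-\lambda\E J_w}$.
\end{itemize}
The probability $p(t)$ that all children are free therefore tends to the inverse
of the right-hand side of \eqref{eq:busy}. The recovery marks of $u$ at which
all children are free form a renewal process, whose gaps are distributed as a
busy period of $u$. Its mean number of points in $[0,t]$ is
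$\int_0^tp(s)\,{\rm d}s$, and (R1) gives \eqref{eq:busy}.
\end{proof}

\begin{remark}\label{rem:delay}
Let $v\in H$ be a leaf of $T$. We may make $v$ stay busy through the first $M$
time units of each of its busy periods, whatever its recovery marks. The lemma
and its proof are unchanged, except that now $\beta_v=M+1$.
\end{remark}

\section{General upper bounds on the survival probability}\label{sec:upper}

On a finite rooted tree define, starting with $Z_u=1$ at the leaves,
\[
Z_u:=\prod_{w\text{ child of }u}\psi(Z_w)\ \ge1.
\]
For a vertex $v$ at depth $k$, with ancestral line $o=v_0,v_1,\dots,v_k=v$, let
$S(v)$ be the set of all siblings of $v_1,\dots,v_k$.

\begin{proposition}\label{prop:hit}
On a finite tree, $\E\sigma_o\le Z_o$, and every vertex $v$ at depth $k$
satisfies
\begin{equation}\label{eq:hit}
\P(v\in R)\le\lambda^k\prod_{w\in S(v)}\psi(Z_w).
\end{equation}
\end{proposition}

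\begin{proof}
Call $w$ \emph{heavy} if $\psi(Z_w)=1+\lambda Z_w$. We prove the first claim by
induction on the height of the tree. Let $H$ be the smallest set which contains
$o$ and all heavy children of its members. A child $w\notin H$ of a vertex of
$H$ is not heavy. By \eqref{eq:return} and the induction hypothesis, its factor
in \eqref{eq:busy} is at most
\[
e^{\lambda(Z_w-1+\lambda)}=\psi(Z_w).
\]
A heavy child $w$ with $\beta_w\le Z_w$ also has a factor at most $\psi(Z_w)$.
Working up from the leaves of $H$, we get $\beta_u\le Z_u$ for all $u\in H$.
Lemma~\ref{lem:busy}(i) then gives $\E\sigma_o\le\beta_o\le Z_o$.

For \eqref{eq:hit}, delete the descendants of $v$, which affects neither side.
Now let $H$ be the smallest set which contains $v_0,\dots,v_k$ and all heavy
children of its members, and delay $v$ by $M$ as in Remark~\ref{rem:delay}. As
above, the factor of each $w\in S(v)$ in \eqref{eq:busy} is at most $\psi(Z_w)$.
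Thus $\beta_v=M+1$ and
\[
\beta_{v_{i-1}}\le(1+\lambda\beta_{v_i})
\prod_{w\text{ sibling of }v_i}\psi(Z_w),\qquad 1\le i\le k.
\]
If $v$ is ever infected then it becomes busy, and so the busy period of $o$
lasts at least $M$. By Markov's inequality,
\[
M\,\P(v\in R)\le\beta_o\le M\lambda^k\prod_{w\in S(v)}\psi(Z_w)+C,
\]
where $C$ does not depend on $M$. Divide by $M$ and let $M\to\infty$.
\end{proof}

We now average over the tree. Put $\kappa:=\lambda(1+\sqrt\lambda)$.

\begin{theorem}\label{thm:criterion}
Let $\lambda\le1/2$ and let $D$ be any offspring variable. Suppose that for some
$\theta\in(0,1]$ and $K>1$,
\begin{equation}\label{eq:criterion}
\alpha:=\kappa^\theta\,\E\bigl[De^{K\theta\lambda^2D}\bigr]\le1-\frac1K.
\end{equation}
Then the contact process started from the root of the Galton--Watson tree with
offspring $D$ has $\E|R|\le K$.
\end{theorem}

\begin{proof}
For $y\ge\lambda^{-1/2}$ we have $1+\lambda(1+y)\le1+\kappa y$. For
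$0\le y\le\lambda^{-1/2}$ we have
$e^{\lambda y}\le1+\lambda y+\lambda^2y^2\le1+\kappa y$. So
$\psi(1+y)\le e^{\lambda^2}(1+\kappa y)$ for all $y\ge0$. Since $\kappa\le1$,
comparing derivatives in $y$ gives
$(1+\kappa y)^\theta\le1+\kappa^\theta((1+y)^\theta-1)$. Hence
\begin{equation}\label{eq:contract}
\psi(z)^\theta\le e^{\theta\lambda^2}\bigl(1+\kappa^\theta(z^\theta-1)\bigr),
\qquad z\ge1.
\end{equation}

Let $Z^{(n)}$ be the value of $Z_o$ on the tree cut at depth $n$, and set
$a_n:=\E[\psi(Z^{(n)})^\theta]$ and $c:=K\theta\lambda^2$. We claim that
$a_n\le e^c$ for all $n$. For $n=0$ this follows from \eqref{eq:contract}. If it
holds for $n$, then by independence of the branches
\[
\E\bigl[(Z^{(n+1)})^\theta\bigr]-1=\E[a_n^D]-1\le\E[e^{cD}-1]\le c\,\E[De^{cD}].
\]
So \eqref{eq:contract} and \eqref{eq:criterion} give
$a_{n+1}\le e^{c/K}(1+c\alpha)\le e^{c(1/K+\alpha)}\le e^c$, as claimed.

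A probability is at most its $\theta$th power. By \eqref{eq:hit}, on the tree
cut at depth $n$, the mean number of vertices at depth $k\le n$ that are ever
infected is therefore at most
\[
\lambda^{k\theta}\,\E\Biggl[\,\sum_{v\text{ at depth }k}\ 
\prod_{w\in S(v)}\psi(Z_w)^\theta\Biggr]
=\lambda^{k\theta}\prod_{i=1}^k\E\bigl[D\,a_{n-i}^{D-1}\bigr]\le\alpha^k.
\]
The equality holds because, at step $i$, the ancestral line chooses one of $D$
children and the other $D-1$ carry independent trees cut at depth $n-i$. Summing
over $k$ gives at most $1/(1-\alpha)\le K$. Each infection path visits finitely
many vertices, so we conclude by monotone convergence as $n\to\infty$.
\end{proof}

The bound on $\E|R|$ also controls the survival probability above the threshold.

\begin{corollary}\label{cor:upper}
If $\lambda\le1/2$ and \eqref{eq:criterion} holds for $D=X\1_{X\le\T_0}$, then
\[
\Ps^\T(\lambda)=0\quad\text{for }\T\le\T_0,\qquad
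\Ps^\T(\lambda)\le K\,\P(X>\T_0)\quad\text{for all }\T\le\infty.
\]
\end{corollary}

\begin{proof}
Build all the truncated trees from one family of i.i.d.\ offspring numbers
$(X_v)$, indexed by finite words $v$, with a common graphical construction. Let
$R$ be the set of vertices ever infected under truncation at $\T_0$. It is
almost surely finite, which gives the first claim.

If no $v\in R$ has $X_v>\T_0$, the process under any truncation $\T\ge\T_0$
coincides with this one and dies out. The event $\{v\in R\}$ is independent of
$X_v$, since an infection path reaches $v$ before any of its descendants. Hence
\[
\Ps^\T(\lambda)\le\sum_v\P(v\in R)\,\P(X_v>\T_0)\le K\,\P(X>\T_0).\qedhere
\]
\end{proof}

By \eqref{eq:tail}, $\P(X>\rho\s)=\Theta(\s^{2-\tau})$ for any fixed $\rho>0$.
Using monotonicity in $\T$, the main theorem is thus reduced to two statements
for small $\lambda$:
\begin{itemize}
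\item $\Ps^\T(\lambda)=\Omega(\s^{2-\tau})$ for $\T=\rho_2\s$;
\item condition \eqref{eq:criterion} holds for $\T_0=\rho_1\s$, with $K$
independent of $\lambda$.
\end{itemize}
From now on $\T=\rho\s$ for a constant $\rho$, and $D=X\1_{X\le\T}$. Summing the
tail \eqref{eq:tail} gives
\begin{equation}\label{eq:mean}
\E D\sim c_X\frac{\tau-2}{3-\tau}\,\T^{3-\tau}\quad(\tau<3),\qquad
\E D\sim c_X\log\T\quad(\tau=3).
\end{equation}

\section{\texorpdfstring{Power-law exponent $\tau\le2.5$}
{Power-law exponent at most 2.5}}\label{sec:small}

Here $\lambda\s^{3-\tau}=1$, so \eqref{eq:rhoc} and \eqref{eq:mean} give
$\lambda\E D\to(\rho/\rho_c)^{3-\tau}$.

\subsection{Large truncation threshold}

Let $\rho>\rho_c$. Allow each vertex to be infected only once, by its parent,
and to transmit only until its next recovery mark. The vertices infected in this
way form a Galton--Watson subtree of $R$. Its offspring variable is
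$Y\sim\operatorname{Bin}(D,1-e^{-\lambda I})$, with $I\sim\operatorname{Exp}(1)$
independent of $D$. We have
\[
\E Y=\frac{\lambda\E D}{1+\lambda}\to\Bigl(\frac\rho{\rho_c}\Bigr)^{3-\tau}>1,
\qquad
\E[Y(Y-1)]\le\lambda^2\E[I^2]\,\E[D^2]\le2\lambda^2\T\,\E D=O(\lambda\s).
\]
By (GW), $\Ps^\T(\lambda)=\Omega(1/(\lambda\s))=\Omega(\s^{2-\tau})$.

\subsection{Small truncation threshold}

Take $\theta=1$, so that $\alpha\le\kappa\,\E[D]\,e^{K\lambda^2\T}$. If
$\tau<2.5$ then $\lambda^2\T\to0$, and this bound tends to
$(\rho/\rho_c)^{3-\tau}$ for every fixed $K$. For any $\rho<\rho_c$, condition
\eqref{eq:criterion} therefore holds with a large enough $K$.

If $\tau=2.5$, take $K=2$. The bound tends to $(\rho/\rho_c)^{1/2}e^{2\rho}$,
which is less than $1/2$ for small $\rho$.

\section{\texorpdfstring{Power-law exponent $\tau>2.5$}
{Power-law exponent above 2.5}}\label{sec:large}

\subsection{Large truncation threshold}

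Fix $b$ such that $\nu:=\E[X\1_{X\le b}]>1$, and take $\lambda$ small enough
that $\T\ge b$. Call a vertex $v$ \emph{big} if $\T/2<X_v\le\T$, which has
probability $p\sim c_X(2^{\tau-2}-1)\T^{2-\tau}$. Let $r\ge2$ be the least
integer with
\[
\tfrac12\T\,\nu^{r-1}p\ge6.
\]
For small $\lambda$ we have $r\le C$ if $\tau\le3$ and $r\le C\ell$ if $\tau>3$,
with $C$ independent of $\rho$. In both cases $r\ell\le C\lambda^2\s$. Choose
$\rho=54C$, so that the number of children $d$ of any big vertex satisfies
\begin{equation}\label{eq:bigenough}
\lambda^2d\ge27r\ell.
\end{equation}

Given that $u$ is big, consider its descendants at distance $r$ for which the
$r-1$ intermediate vertices each have $X_v\le b$. Let $W$ be their number. Call
the big ones among them the \emph{targets} of $u$, and let
$N\sim\operatorname{Bin}(W,p)$ count these. The variable $W$ is a sum of between
$\T/2$ and $\T$ independent copies of generation $r-1$ of a Galton--Watson
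process with offspring $X\1_{X\le b}$. So $\E W\ge\T\nu^{r-1}/2$, and (GW) gives
$\E[W^2]\le C'(\E W)^2$ with $C'$ independent of $\lambda$. Therefore
\[
\E N\ge6,\qquad \E[N(N-1)]\le C'(\E N)^2.
\]

Start the infection from $u$, using only the vertices of $T_u$ at distance less
than $r$ from $u$. Let $Y\le N$ be the number of targets which receive an arrow
from an infected parent. By \eqref{eq:bigenough} and Lemma~\ref{lem:star}, each
target does so with probability at least $1/3$ given the tree. Thus
$m:=\E Y\ge\E N/3\ge2$, and
\[
\frac{m(m-1)}{\E[Y(Y-1)]}\ge\frac{m^2/2}{C'(\E N)^2}\ge\frac1{18C'}.
\]

Repeat the construction from each target reached, starting when it is first
reached. These repetitions use disjoint and fresh parts of the tree and of the
graphical construction, and all we know about their starting vertices is that
they are big. If the root is big, we have therefore found in $R$ a
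Galton--Watson process with offspring $Y$. By (GW),
\[
\Ps^\T(\lambda)\ge\frac p{18C'}=\Omega(\s^{2-\tau}).
\]

\subsection{Small truncation threshold}

Suppose first that $\tau\le3$. Take $\theta=1$, any $\rho<2\tau-5$, and $K>1$
with $K\rho<2\tau-5$. By \eqref{eq:mean}, $\E D=\lambda^{2\tau-6+o(1)}$, so
\[
\alpha\le\kappa\,\E[D]\,e^{K\rho\ell}=\lambda^{2\tau-5-K\rho+o(1)}\to0
\]
and \eqref{eq:criterion} holds.

Now suppose that $\tau>3$, so that $\mu<\infty$. Take $K=2$ and
$\theta=\log(4\mu)/\ell$. Then $\theta\to0$ and $\kappa^\theta\to1/(4\mu)$.
Splitting according to whether $D\le\lambda^{-2}$ gives
\[
\E\bigl[De^{2\theta\lambda^2D}\bigr]
\le e^{2\theta}\mu+e^{2\theta\rho\ell^2}\,\E\bigl[X\1_{X>\lambda^{-2}}\bigr]
=\mu+o(1)+O\bigl(\lambda^{2\tau-6-2\rho\log(4\mu)}\bigr).
\]
For $\rho<(\tau-3)/\log(4\mu)$ we get $\alpha\le1/4+o(1)$, and
\eqref{eq:criterion} holds again. This completes the proof of the main
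theorem.\qed

\appendix

\section{Passing the infection on from a star}\label{app:star}

Estimates of the following kind go back to \cite{P}; see also \cite{MVY,HD}.
Exponential test functions are a familiar way to obtain them, as in \cite{HD}.
We give the centre its own weight, which reduces the survival estimate to one
generator calculation.

\begin{lemma}\label{lem:star}
There is $\lambda_0>0$ such that the following holds for $\lambda<\lambda_0$.
Let $u$ be a vertex of a tree with $d$ children, and let $v$ be a descendant of
$u$ at distance $r\ge2$. If $\lambda^2d\ge27r\ell$, then the contact process
started from $\{u\}$, restricted to $u$, its children and the path to $v$,
infects $v$ with probability at least $1/3$.
\end{lemma}

\begin{proof}
Assume $\lambda\le1$. First run the process only on the star formed by $u$ and
its children, and write $\mathcal L$ for its generator. For a configuration
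$\xi$ with $n$ infected leaves, set
\[
F(\xi):=2^{-\1_{u\in\xi}}\,(1+\lambda/2)^{-n}.
\]
If $u$ is healthy, then $\mathcal LF/F=\lambda n/2-\lambda n/2=0$. If $u$ is
infected, then
\[
\frac{\mathcal LF}F=1+\frac{\lambda n}2-\frac{\lambda^2(d-n)}{2+\lambda}
\le1+\lambda n-\frac{\lambda^2d}3.
\]
In the latter case $F\le\frac12e^{-\lambda n/3}$, and the inequality
$x\le3e^{x/3-1}$ gives
\[
\mathcal LF\le\tfrac32e^{-2/3}e^{-\lambda^2d/9}\le\lambda^{3r}.
\]
Now $F\ge0$, $F(\{u\})=1/2$ and $F(\emptyset)=1$. So by Dynkin's formula, the
probability that the star is healthy at time $t:=\lambda^{-2r}$ is at most
\[
\E F(\xi_t)\le\tfrac12+t\lambda^{3r}=\tfrac12+\lambda^r.
\]

Next add the path to $v$, which can only prolong survival. Every vertex is
within distance $r+1$ of $v$. An infected vertex sends an arrow to a given
neighbour within one time unit, and before recovering, with probability
$\int_0^1\lambda e^{-(1+\lambda)s}\,{\rm d}s\ge\lambda/3$. From any nonempty
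configuration, $v$ is thus infected within time $r+1$ with probability at least
$(\lambda/3)^{r+1}$. By the Markov property, the probability that the process is
alive at time $t$ without having infected $v$ is at most
\[
\exp\Bigl(-\Bigl\lfloor\frac t{r+1}\Bigr\rfloor
\Bigl(\frac\lambda3\Bigr)^{r+1}\Bigr)
\le\exp\Bigl(-\frac{(3\lambda)^{1-r}}{18(r+1)}\Bigr).
\]
This tends to $0$ as $\lambda\to0$, uniformly in $r\ge2$. Altogether, $v$
escapes infection with probability at most $1/2+o(1)$, which is less than $2/3$
for small $\lambda$.
\end{proof}

\end{document}
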